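\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}\newcommand{\ex}{\mathbb E}
\newcommand{\eps}{\epsilon}\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}\newcommand{\CC}{\mathcal C}\newcommand{\NN}{\mathcal N}
\newcommand{\St}{\mathbb S}\newcommand{\Pk}{\mathsf P}\newcommand{\dd}{\mathfrak d}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{hyp}{Hypothesis}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}\newtheorem{rem}{Remark}

\title[Rare event simulation for SRDEs in polynomial time]{Rare event simulation for stochastic reaction-diffusion equations in polynomial time, uniformly in the time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

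\begin{document}
\begin{abstract}
We prove that exit probabilities of small-noise stochastic reaction-diffusion systems on an interval can be estimated in polynomial time. For every $k$ we construct an importance sampling scheme that computes the probability of leaving a fixed domain by time $T$ with relative error $\eps^k$ in $\eps^{-C}$ operations, where $\eps$ is the noise intensity. The bound is uniform over $T\ge1$, so it includes the exponentially long time scales of metastability. The drift need not be a gradient, and nothing is assumed about its attractors or about uniqueness or nondegeneracy of optimal paths. The proof shows that conditioned trajectories follow a finite-dimensional manifold of the associated Hamiltonian system. This reduces the equation, in the sense of relative error, to a Markov chain with polynomially many states.
\end{abstract}
\maketitle

\section{Introduction}
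The subject of this paper is the computational cost of rare events for the system of stochastic reaction-diffusion equations (SRDEs)
\begin{equation}\label{model}
\partial_tX(t,\xi)=\mathcal AX(t,\xi)+f(X(t,\xi))+\sqrt\eps\,\dot W(t,\xi),\qquad \xi\in(0,\ell),\qquad X(0)=x_0 .
\end{equation}
Here $X$ takes values in $\R^m$, $\mathcal A$ is a diagonal diffusion operator, $f$ is dissipative and $\dot W$ is space-time white noise. For a fixed domain $D\subset L^2$ containing $x_0$ we wish to compute
\[
P(\eps,T)=\pr[\tau\le T],\qquad \tau=\inf\{t\ge0:X(t)\notin D\},
\]
with small relative error. In a metastable system either $P(\eps,T)$ is exponentially small in $1/\eps$ or $T$ is exponentially large, and in both cases direct simulation has exponential cost. Large deviation theory gives only exponential rates \cite{CR}. Prefactors of transition times and spectral gaps are known for gradient systems with suitable saddles \cite{Ba,BG,BD}.

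For finite-dimensional diffusions, efficient importance sampling schemes come from solutions or subsolutions of a Hamilton--Jacobi equation \cite{DW,VW}. Their performance can deteriorate as $T$ grows. This was analyzed and corrected near a rest point in \cite{DSZ}, and splitting over long time intervals was studied in \cite{BDS}. The usual criterion is logarithmic efficiency, which allows a cost $e^{o(1/\eps)}$.

Much less is known in infinite dimensions. Salins and Spiliopoulos \cite{SS} treated linear equations with a large gap between the first two eigenvalues. The closest work to ours is that of Gasteratos, Salins and Spiliopoulos \cite{GSS}. They treat nonlinear SRDEs in the moderate deviation regime, where $D$ shrinks to a stable equilibrium and the dynamics can be linearized. Their pre-asymptotic bounds again require a gap at the bottom of the spectrum. They point out that the obstacle to treating a fixed domain is to locate a finite-dimensional set through which exits occur, and they leave open whether there is one. Samplers built around a minimizer of the action are developed in \cite{Eb,TS,LRSS}, and splitting is applied numerically to the Allen--Cahn equation in \cite{RBS}.

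Our main result, Theorem \ref{main}, states that $P(\eps,T)$ can be computed with relative error $\eps^k$ at a cost that is polynomial in $1/\eps$ and independent of $T$. The domain may contain any number of attractors, including periodic or chaotic ones, and optimal paths may be degenerate or form a continuum. To our knowledge no polynomial bound of this kind was known for nonlinear stochastic PDEs. Theorem \ref{exitset} shows that exits are finite-dimensional in the same generality. Both results use a large gap \emph{somewhere} in the spectrum of $\mathcal A$, which always exists on an interval.

The proof has four steps, each of which builds on an earlier idea.
\begin{enumerate}
\item A change of drift in finitely many modes turns \eqref{model} into a contractive equation with a smooth Feynman--Kac weight. Low-mode reductions of this type come from the ergodic theory of stochastic PDEs \cite{KS,EMS}.
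\item Conditioned paths nearly solve a Hamiltonian system, and their law is dominated by a mixture of Gaussian tilts. Mixtures of tilts were used for simulation in \cite{SB}. The principle that a small set of gradients forces a mixture structure is that of \cite{El,Au}.
\item The solutions of the Hamiltonian system are parametrized by finitely many numbers, however long the time interval. This is the Lyapunov--Perron argument for inertial manifolds \cite{FST}, in the two-sided form used for elliptic problems in \cite{Mi}. We deduce that the transition kernel at lag $C\log(1/\eps)$ is comparable to a sum of polynomially many positive kernels of rank one.
\item For such a kernel, small relative errors in each step do not accumulate in time. This is an analogue of the entrywise perturbation theory of finite chains \cite{OC}. It lets us use one random mesh, in the sense of \cite{Ru,BrG}, for exponentially many steps.
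\end{enumerate}

Section \ref{S2} contains the assumptions. In Section \ref{S3} we state the results and carry out the dimension reduction. The scheme is constructed and analyzed in Section \ref{S4}. Section \ref{S5} gives examples, and Section \ref{S6} discusses limitations. Three technical lemmas are proved in Appendix \ref{App}.

\section{Notation and Assumptions}\label{S2}
Let $H=L^2((0,\ell);\R^m)$, with norm $\|\cdot\|$. The supremum norm is $\|\cdot\|_\infty$.

\begin{hyp}\label{H1}
$\mathcal A=\operatorname{diag}(d_1\partial_\xi^2,\dots,d_m\partial_\xi^2)$ with $d_i>0$ and Dirichlet, Neumann or periodic boundary conditions. Moreover $x_0\in Dom(\mathcal A)$.
\end{hyp}

Put $A=I-\mathcal A$. Let $1\le a_1\le a_2\le\cdots$ be its eigenvalues, and let $\Pi_n$ project onto the first $n$ eigenfunctions. Since $a_n$ is of order $n^2$,
\begin{equation}\label{gap}
\sum_na_n^{-1}<\infty,\qquad \limsup_{n\to\infty}\,(a_{n+1}-a_n)=\infty .
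\end{equation}
The semigroup $e^{-tA}$ is a contraction on $L^\infty$, and $\|e^{-tA}x\|_\infty\le Ct^{-1/4}e^{-t/2}\|x\|$.

\begin{hyp}\label{H2}
$f\in C^2(\R^m;\R^m)$. There is $c>0$, and for every $R$ a constant $C_R$, such that
\[
f_i(u+z)\operatorname{sign}(u_i)\le C_R-c|u_i|\qquad\text{whenever }|z|\le R\text{ and }|u_i|=\max_j|u_j| .
\]
\end{hyp}

Under these hypotheses \eqref{model} has a unique continuous mild solution. It is global by \eqref{maxp} below.

\begin{hyp}\label{H3}
$D=\{g<0\}$, where $g(x)=\int_0^\ell\mathfrak g(\xi,x(\xi))\,d\xi$ with $\mathfrak g\in C^2([0,\ell]\times\R^m)$ and $\partial_u^2\mathfrak g$ bounded. Moreover $g(x_0)<0<\sup g$, and $\nabla g\ne0$ on $\{g=0\}$.
\end{hyp}

Balls in $H$, complements of balls and half-spaces with a smooth normal vector are all of this form.

Cost is measured in the real-number model. An operation is an arithmetic operation, a comparison, a draw of a normal or uniform variable, or an evaluation of an elementary function or of $f,f',\mathfrak g,\partial_u\mathfrak g,x_0$.

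Throughout, $\eps$ is small and $\Lambda=\log(1/\eps)$. A quantity is \emph{polynomial} if it is at most $\eps^{-C}$. Constants $c,C$ never depend on $\eps$ or $T$. They may depend on \eqref{model}, on $D$, and on the fixed accuracy parameters $k,K,j$ introduced below.

\section{Main Results and Dimension Reduction}\label{S3}
\subsection{Main results}
Hypotheses \ref{H1}--\ref{H3} are assumed from now on.

\begin{thm}[Polynomial cost]\label{main}
For every $k\ge1$ there are $C,\eps_0>0$ and a randomized algorithm with the following property. Given $\eps<\eps_0$ and $T\ge1$, it performs at most $\eps^{-C}$ operations and returns a number $\hat P$ such that
\[
\pr\big[\,|\hat P-P(\eps,T)|\le\eps^kP(\eps,T)\,\big]\ge1-\eps^k .
\]
\end{thm}

\begin{thm}[Exits are finite-dimensional]\label{exitset}
There are $C<\infty$ and sets $\mathcal M_\eps\subset H$ of at most $\eps^{-C}$ points with the following property. For every $k$ there is $C_k$ such that, for small $\eps$ and all $T\ge1$,
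\[
\pr\Big[\operatorname{dist}(X(\tau),\mathcal M_\eps)>C_k\sqrt{\eps\log(1/\eps)}\ \Big|\ \tau\le T\Big]\le\eps^k .
\]
\end{thm}

Thus, at essentially the scale of the noise, the exit points have the covering number of a finite-dimensional set. Smoothness alone would not give this: even a ball of analytic functions has a superpolynomial covering number.

\subsection{Reduction to a contractive equation}
The three lemmas of this subsection are proved in Appendix \ref{App}.

\begin{lem}\label{loc}
There are $C_0,M_0$ such that, with $T_{\max}=e^{C_0/\eps}$,
\[
P(\eps,1)\ge e^{-C_0/\eps},\qquad P(\eps,T_{\max})\ge1-e^{-1/\eps},\qquad \pr\Big[\sup_{t\le T_{\max}}\|X(t)\|_\infty>M_0\Big]\le e^{-3C_0/\eps}.
\]
\end{lem}

We may therefore assume $T\le T_{\max}$ and change the drift outside $\{\|x\|_\infty\le M_0\}$. Put $\theta=e^{-3C_0/\eps}$, and write $\theta'$ for any quantity of the form $\eps^{-C}\theta$. An error $T\theta'$ is smaller than any power of $\eps$ times $P(\eps,T)$.

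Let $F$ be the superposition operator of a compactly supported $C^2$ function that equals $f(u)+u$ for $|u|\le M_0$. Let $\kappa$ be its Lipschitz constant, choose $n_0$ with $a_{n_0+1}\ge\kappa+1$, and put $B=F-\kappa\Pi_{n_0}$. Let $\sigma$ be a smooth compactly supported function of $\Pi_{n_0}x$ that equals $\kappa\|\Pi_{n_0}x\|^2/2$ for $\|\Pi_{n_0}x\|\le M_0\sqrt\ell$. The modified equation is
\begin{equation}\label{ref}
\dot X=-AX+B(X)+\dot\eta,\qquad X(0)=z,\qquad\text{where}\quad \eta(t)=\sqrt\eps\,W(t)+\int_0^t\nabla\sigma(X)\,ds .
\end{equation}
We write $\pr_z$ for its law, and regard the first equation as defining a function $X(t;z,\eta)$. Since $A+\kappa\Pi_{n_0}\ge\kappa+1$,
\begin{equation}\label{contr}
\langle-Ah+B(x+h)-B(x),h\rangle\le-\|h\|^2,\qquad \|X(t;z,\eta)-X(t;z',\eta)\|\le e^{-t}\|z-z'\| .
\end{equation}
Let $\gamma$ be the law of $\sqrt\eps W$ on the time interval under consideration. By Girsanov's theorem and It\^o's formula for $\sigma(X)$, the law of $\eta$ on $[0,t]$ under $\pr_z$ has $\gamma$-density $R_t(z,\eta)=e^{-\Phi_t(z,\eta)/\eps}$, where
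\[
\Phi_t=\sigma(z)-\sigma(X(t))+\int_0^tG(X)\,ds,\qquad G(x)=\langle\nabla\sigma,B(x)-Ax\rangle+\tfrac12\|\nabla\sigma\|^2+\tfrac\eps2\Delta\sigma .
\]
The function $G$ is bounded, and $\nabla G$ is bounded in $L^\infty$ and Lipschitz on $H$.

Let $Z(t)=\int_0^te^{-(t-s)A}d\eta(s)$. By the regularity of stochastic convolutions \cite{DZ} and Borell's inequality, there are constants $M_1,C_1$ with the following property. If $\|z\|\le M_1+3$, then with $\pr_z$-probability at least $1-(T+1)\theta$ the path is \emph{regular} on $[0,T]$, which means:
\begin{itemize}
\item $\|Z(t)\|\le C_1$ for all $t$;
\item $\|X(t)\|\le M_1$ for $t\ge1$;
\item the $\frac18$-H\"older norm of $X$ on $[\frac12,T]\times[0,\ell]$ is at most $C_1$.
\end{itemize}
For $z=x_0$ we require the last two bounds from time $0$. All initial points below satisfy $\|z\|\le M_1+3$.

By compactness there is $c_0\in(0,|g(x_0)|/2)$ such that $\|\nabla g(x)\|\ge c_0$ whenever $|g(x)|\le c_0$ and $x$ obeys the H\"older bound. There is also $t_1>0$ such that regular paths from $x_0$ have $g<-c_0$ on $[0,t_1]$.

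\begin{lem}[Boundary layer]\label{layer}
Let $0<s\le\eps$. Let $I\subset[1,K\Lambda]$ be a closed interval of length at most $1$, possibly a point. If $z=x_0$, allow $I\subset[0,K\Lambda]$. Then
\begin{gather}
\pr_z\big[\sup\nolimits_Ig(X)\ge-s\big]\le(1+Cs/\eps)\,\pr_z\big[\sup\nolimits_Ig(X)\ge s\big]+\theta',\label{lay1}\\
\pr_{x_0}\big[-s\le\sup\nolimits_{[0,T]}g(X)<s\big]\le(Cs/\eps)P(\eps,T)+T\theta'.\label{lay2}
\end{gather}
\end{lem}

Until Section \ref{pf2}, $T$ denotes an auxiliary horizon. Let $\HH_T=L^2(0,T;H)\times H$, with norm $|\cdot|$ and elements $y=(y(\cdot),y_T)$. The noise enters through $\zeta=(Z,Z(T))\in\HH_T$. Indeed $X=V+Z$, where $\dot V=-AV+B(V+Z)$ and $V(0)=z$. These formulas, with $X(T)=V(T)+\zeta_T$, define $X$, $X(T)$ and $\Phi_T$ for every $\zeta\in\HH_T$.

For $y\in\HH_T$ let $p_y$ solve $-\dot p+Ap=y(\cdot)$ with $p(T)=y_T$. Then $\langle y,\zeta\rangle=\int_0^T\langle p_y,d\eta\rangle$. Hence under $\gamma$ the vector $\zeta$ is centered Gaussian with covariance $\eps\CC$, where
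\[
(\CC y)(t)=\int_0^te^{-(t-s)A}p_y(s)\,ds,\qquad \langle y,\CC y'\rangle=\int_0^T\langle p_y,p_{y'}\rangle dt,\qquad\|\CC\|\le C,\qquad\tr\CC\le C(T+1).
\]
Let $\gamma_y$ be the law of $\sqrt\eps W+\int p_y\,dt$. Its $\gamma$-density is $\exp(\langle y,\zeta\rangle/\eps-\langle y,\CC y\rangle/2\eps)$, and under it $\zeta$ has mean $\CC y$.

\begin{lem}[Adjoint equation]\label{adj}
There is $C_2$ such that, for all $t$ and $\eta$, the gradient of $\Phi_t(\cdot,\eta)$ is bounded by $C_2$ in $L^\infty$ and is $C_2$-Lipschitz on $H$. Call any function $\Psi$ on $H$ with these two properties admissible. For admissible $\Psi$ and $\lambda\in\R$, let
\begin{equation}\label{adjeq}
-\dot p+Ap=B'(X)^*p-\nabla G(X),\qquad p(T)=\Theta(X(T)),\qquad\Theta=\nabla\sigma-\nabla\Psi+\lambda\nabla g,
\end{equation}
and define $y(\zeta)$ by $p=p_{y(\zeta)}$. Put $\mathcal J=\Phi_T+\Psi(X(T))-\lambda g(X(T))$. If $|\lambda|(1+\|\nabla g(X(T))\|_\infty)\le C$, then $\sup_t\|p(t)\|_\infty\le C$, $\nabla_z\mathcal J=\nabla\sigma(z)-p(0)$, and
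\begin{equation}\label{taylor}
|\mathcal J(\zeta+h)-\mathcal J(\zeta)+\langle y(\zeta),h\rangle|\le C|h|^2\qquad\text{for all }h\in\HH_T .
\end{equation}
\end{lem}

The vector $y(\zeta)$ is affine in $\lambda$, and we write it as $y^0+\lambda v$. Comparing $\lambda=0$ with $\lambda=1$ in \eqref{taylor} shows that $v$ is the gradient of $g(X(T))$, with a quadratic remainder. By \eqref{contr}, $|v|\le C\|\nabla g(X(T))\|$.

\subsection{Concentration of conditioned paths}
Let $T\le K\Lambda$. We consider two kinds of probability measures $Q$, each with a set $\Omega$ of paths.
\begin{itemize}
\item[(S)] \emph{Smooth terminal cost.} $Q\propto e^{-\Psi(X(T))/\eps}R_T\,\gamma$ with $\Psi$ admissible, and $\Omega$ is the whole space.
\item[(E)] \emph{Exit event.} $Q\propto\one\{g(X(T))\ge-s\}R_T\,\gamma$ with $0<s\le\eps$. Here $\Psi=0$, and $T\ge1$, or $T\ge t_1$ if $z=x_0$. The set $\Omega$ consists of the regular paths with $-s\le g(X(T))\le c_0$.
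\end{itemize}

\begin{lem}\label{conc}
There is a measurable multiplier $\lambda$ on $\Omega$, bounded independently of $K$ and zero in case (S), such that the defect $r=\zeta-\CC y(\zeta)$ has the following properties.

(a) If $U$ is an operator on $\HH_T$ with $\|U\|\le1$, and $0<\rho\le\eps^{-1/4}$, then
\[
Q\big[\Omega,\ |Ur|>\rho\sqrt\eps\,\big]\le4K_0\exp\big(C\tr(U\CC U^*)-c\rho^2\big),
\]
where $K_0=1$ in case (S) and $K_0=C/\eps$ in case (E).

(b) Let $\Lambda+\tr\CC\le\rho^2\le\eps^{-1/2}$. If $\zeta\in\Omega$ and $y\in\HH_T$ satisfy $|r|+|y(\zeta)-y|\le\rho\sqrt\eps$, then $\frac{dQ}{d\gamma_y}(\zeta)\le e^{C\rho^2}$.
\end{lem}

\begin{proof}
(a) Let $\varphi=dQ/d\gamma$. For $e\in\HH_T$ the Cameron--Martin formula gives
\begin{equation}\label{CM}
\int\varphi(\zeta+\CC e)\exp\big(-\langle e,\zeta\rangle/\eps-\langle e,\CC e\rangle/2\eps\big)\,\gamma(d\zeta)=1 .
\end{equation}
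Put $\varsigma^2=\langle e,\CC e\rangle$. We claim that
\begin{equation}\label{subG}
\ex_Q\big[\one_\Omega\, e^{-\langle e,r\rangle/\eps}\big]\le K_0e^{C\varsigma^2/\eps}\qquad\text{for }\varsigma^2\le c .
\end{equation}
In case (S) this follows by inserting \eqref{taylor} into \eqref{CM}.

In case (E) we must correct the shift so that it preserves the exit event. On $\Omega$, the vector $\nabla g(X(T))$ lies in a fixed compact set not containing $0$, and $p_v(t)\to\nabla g(X(T))$ uniformly as $t\uparrow T$. We can therefore choose $e_0$ from a finite list, of bounded size and norm, with $\langle v,\CC e_0\rangle\ge1$. Namely, take $p_{e_0}(t)=(t-T+t_2)^+u$, with $t_2\le t_1$ small and $u$ a suitable finite combination of eigenfunctions. After splitting $\Omega$ we may assume that $e_0$ is fixed. Define
\[
\lambda=\langle\zeta-\CC y^0,e_0\rangle/\langle v,\CC e_0\rangle,\qquad\text{so that }\langle r,e_0\rangle=0 .
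\]
This is bounded, because $Z$ and $p_{y^0}$ are bounded and $e_0$ is supported in $[T-t_2,T]$.

Given $\zeta\in\Omega$, choose $\beta\in\eps\Z$ such that $\tilde e=e+\beta e_0$ satisfies
\[
0\le\langle v,\CC\tilde e\rangle-C'(\varsigma^2+\eps)\le C\eps .
\]
If $\varsigma$ and $\eps$ are small in terms of $C'$, then $\langle\tilde e,\CC\tilde e\rangle\le C(\varsigma^2+\eps)$ with $C$ independent of $C'$. For large $C'$, the value $g(X(T))$ therefore does not decrease when $\zeta$ is replaced by $\zeta+\CC\tilde e$. Moreover,
\[
\langle\tilde e,\zeta-\CC y^0\rangle=\langle e,r\rangle+\lambda\langle v,\CC\tilde e\rangle=\langle e,r\rangle+O(\varsigma^2+\eps).
\]
For each $\beta$, apply \eqref{CM} to $\tilde e$, restrict the integral to the paths that chose this $\beta$, and use \eqref{taylor} for $\Phi_T$. Summing over the $O(1/\eps)$ values of $\beta$ proves \eqref{subG}.

By approximation we may assume that $U$ has finite rank. Let $\mathbf n$ be a standard Gaussian vector in its range, and take $e=-a\sqrt\eps\,U^*\mathbf n$ with $a$ a small constant. Average \eqref{subG} over the event $\{\varsigma^2\le c\}$. The right side becomes at most $K_0e^{C\tr(U\CC U^*)}$. If $|Ur|>\rho\sqrt\eps$, then shifting $\mathbf n$ by $a\rho\,Ur/|Ur|$ shows that the average of $e^{-\langle e,r\rangle/\eps}$ is at least $\frac14e^{a^2\rho^2/2}$. Here we used that $\eps(\rho^2+\tr\CC)\to0$, so the shifted vector satisfies $\varsigma^2\le c$ with probability tending to one. This proves (a).

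(b) Where it is positive, $dQ/d\gamma_y$ is proportional to $e^{-E/\eps}$ with $E=\Phi_T+\Psi(X(T))+\langle y,\cdot\rangle$. If $|\zeta'-\zeta|\le C\rho\sqrt\eps$, then \eqref{taylor} gives
\[
E(\zeta')-E(\zeta)=\lambda\langle v,\zeta'-\zeta\rangle+O(\rho^2\eps).
\]
Since $|\zeta-\CC y|\le C\rho\sqrt\eps$ and $\tr\CC\le\rho^2$, these $\zeta'$ have $\gamma_y$-measure at least $1/2$. The density integrates to one, so case (S) follows.

In case (E), impose in addition $0\le\langle v,\zeta'-\zeta\rangle-C'\rho^2\eps\le\eps$. The variance of $\langle v,\zeta'\rangle$ is of order $\eps$, so this has probability at least $c\sqrt\eps e^{-C\rho^2}$. Conditioning on it moves the mean of $\zeta'$ by $O(\rho\sqrt\eps)$. Thus $|\zeta'-\zeta|\le C\rho\sqrt\eps$ still has conditional probability at least $1/2$, with $C$ independent of $C'$. For large $C'$ such a $\zeta'$ lies in the exit event, and we conclude as before.
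\end{proof}

\subsection{A finite-dimensional manifold for the Hamiltonian system}
Let $\Gamma(x,p)$ be the right side of \eqref{adjeq}, with $p$ truncated pointwise in the term $F'(x)^*p$ at a level above the bound on $\|p\|_\infty$ valid on $\Omega$. Then $B$, $\Gamma$ and all the maps $\Theta$ above have a common Lipschitz constant on $H$, independent of $K$. For $\zeta\in\Omega$ put $x=X-r$. The pair $w=(x,p)$ satisfies
\begin{equation}\label{Ham}
\begin{aligned}
\dot x+Ax&=B(x+r)+p,& x(0)&=z,\\
-\dot p+Ap&=\Gamma(x+r,p),& p(T)&=\Theta(x(T)+r_T).
\end{aligned}
\end{equation}
For $r=0$ this is the Hamiltonian system of the optimal paths. We call $\dd=(T,z,\Theta)$ its \emph{data}. Given $N$ and $t_0\in[0,T]$, put
\[
\omega(t)=\exp\big(-\tfrac12(a_N+a_{N+1})|t-t_0|\big).
\]

\begin{lem}\label{manifold}
There is $N$, depending only on \eqref{model} and $D$, with the following property. For all $\dd$, $t_0$ and $b\in\R^{2N}$ there is a unique $w[\dd,t_0,b]$ that solves the differential equations in \eqref{Ham} with $r=0$, satisfies the boundary conditions in the modes above $N$, and has $\Pi_Nw(t_0)=b$. If $w$ solves \eqref{Ham} with data $(T,z',\Theta')$ and defect $r$, then
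\[
\sup_t\omega(t)\big\|w(t)-w[\dd,t_0,b](t)\big\|\le C\Big(|\Pi_Nw(t_0)-b|+|\omega r|+\omega(0)\|z-z'\|+\omega(T)\|(\Theta-\Theta')(X(T))\|\Big).
\]
\end{lem}

\begin{proof}
Put $\beta=(a_{N+1}-a_N)/2$. Given $u\in L^2(0,T;H)$ and $y\in\HH_T$, solve $\dot x+Ax=u$ and $-\dot p+Ap=y(\cdot)$ as follows. The first $N$ modes of both are integrated from the value $b$ at $t_0$. The other modes of $x$ are integrated forward from $z$, and those of $p$ backward from $y_T$.

In the low modes, the propagator from $s$ to $t$ has norm at most $e^{a_N|t-s|}$, and $s$ lies between $t_0$ and $t$. In the high modes its norm is at most $e^{-a_{N+1}|t-s|}$. In both cases it is at most $e^{-\beta|t-s|}\omega(s)/\omega(t)$. For $\beta\ge1$, the Young and Cauchy--Schwarz inequalities now show that the affine map $(u,y)\mapsto(x,x(T),p)$ has Lipschitz constant $C\beta^{-1/2}$ in the $\omega$-weighted $L^2$ norms. Terminal values carry the weight $\omega(T)$. The map to $w$ is also Lipschitz into the weighted supremum norm.

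By \eqref{gap} we can choose $N$ so that
\[
(u,y)\longmapsto\big(B(x)+p,\ (\Gamma(x,p),\Theta(x(T)))\big)
\]
is a $\frac12$-contraction. Its fixed point defines $w[\dd,t_0,b]$. The right sides of \eqref{Ham} form an approximate fixed point, with an error bounded by the right side of the asserted inequality. The estimate follows.
\end{proof}

We use this manifold to discretize the possible values of $y(\zeta)$. Let $I=[t',t'']\subset[0,T]$. Divide it at points $t'=s_0<\dots<s_n=t''$ into equal parts of length between $\frac12$ and $1$, with a single part if $I$ is shorter. Consider all sequences $b_0,\dots,b_{n-1}$ in $\sqrt\eps\,\Z^{2N}$ such that
\begin{equation}\label{seq}
|b_0|\le C_3,\qquad\sum_i\big|b_{i+1}-\Pi_Nw[\dd,s_i,b_i](s_{i+1})\big|^2\le C_3\eps\Lambda .
\end{equation}
To such a sequence associate the element of $L^2(I;H)\times H$ that equals $\Gamma(w[\dd,s_i,b_i])$ on $[s_i,s_{i+1})$, and whose terminal value is the $p$-component of the last piece at $t''$. These elements form the \emph{net} $\NN(\dd,I)$.

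\begin{lem}\label{net}
The net has polynomial cardinality. For every $j$ we can choose $C_3$ so that the following holds for $\zeta\in\Omega$, outside a set of $Q$-measure $\eps^j$:
\[
|r|+\operatorname{dist}\big((y(\zeta)|_I,\,p(t'')),\ \NN(\dd,I)\big)\le C\sqrt{\eps\Lambda}.
\]
Here $\dd$ denotes the data of the path, with $\lambda$ rounded to $\sqrt\eps\,\Z$. In $\dd$ we may replace $z$ by $0$ if $t'\ge\Lambda$, and $\Theta$ by $0$ if $t''\le T-\Lambda$.
\end{lem}

\begin{proof}
The sum of $e^{-|b-u|^2/\eps}$ over lattice points $b$ is bounded uniformly in $u$. Hence \eqref{seq} has at most $C\eps^{-N}e^{C_3\Lambda}C^n$ solutions, which is polynomial since $n\le C\Lambda$.

By Lemma \ref{conc}(a) with $U$ the identity, $|r|^2\le C\eps\Lambda$ outside a set of measure $\eps^j$. Then $w$ is bounded, by \eqref{contr} and the bound on $p$. Let $b_i$ be a lattice point nearest to $\Pi_Nw(s_i)$. Lemma \ref{manifold} with $t_0=s_i$ bounds $w-w[\dd,s_i,b_i]$ on $[s_i,s_{i+1}]$ by $C(\sqrt\eps+|\omega r|)$. The permitted changes of data contribute $O(\sqrt\eps)$. The squares of these bounds sum to at most $C(\eps n+|r|^2)\le C\eps\Lambda$. This gives both \eqref{seq} and the distance estimate.
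\end{proof}

\begin{rem}
Choosing the $b_i$ independently of each other would give a net of size $e^{C\Lambda^2}$. The count is polynomial because $b_i$ predicts $b_{i+1}$ up to an error whose mean square over $i$ is $O(\eps)$.
\end{rem}

\subsection{Proof of Theorem \ref{exitset}}\label{pf2}
Write $\Theta_\lambda=\nabla\sigma+\lambda\nabla g$ and use a time grid of mesh $\eps^9$. Let $\mathcal M_\eps$ consist of the $x$-components of $w[\dd,t,b](t)$ in two cases: $\dd=(t,x_0,\Theta_\lambda)$ for a grid time $t\le\Lambda$, and $\dd=(t,0,\Theta_\lambda)$ for $t=\Lambda$. Here $(\lambda,b)$ ranges over a fixed large ball in $\sqrt\eps\,\Z^{2N+1}$. This set has polynomial size.

On a regular path, $X(\tau)$ is within $C\eps^{9/8}$ of $X(t)$, where $t$ is the last grid time before $\tau$. In particular $|g(X(t))|\le\eps$ and $t\ge t_1$.

Fix a grid time $t\le T$, put $t'=(t-\Lambda)^+$, and condition on the path up to $t'$. Apply Lemma \ref{conc}(a) in case (E) with $s=\eps$, then Lemma \ref{manifold} at the terminal time, and then \eqref{lay1}. For every $j$ and a suitable $C$ we obtain
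\[
\pr\big[\tau>t',\ |g(X(t))|\le\eps,\ \operatorname{dist}(X(t),\mathcal M_\eps)>C\sqrt{\eps\Lambda}\,\big]\le C\eps^j\,\pr[t'<\tau\le t]+(T+1)\theta'.
\]
The sum over $t$ is at most $C\Lambda\eps^{j-9}P(\eps,T)+T\theta'$, provided the event that $\|X\|$ exceeds $M_1$ before time $T$ is removed once, before summing. This event is the only source of the factor $T+1$ in the display. Take $j=k+11$. \qed

\section{Implementation and Performance Analysis of the Scheme}\label{S4}
\subsection{A reference chain of polynomial rank}
Fix $k$, and put
\[
s=\eps^{k+2},\qquad\delta=\eps^{3N+k+2},\qquad K=3N+k+5 .
\]
If $T\ge2K\Lambda$, write $T=2Ln$ with $n$ an integer and $K\Lambda\le L\le2K\Lambda$. Shorter horizons are treated at the end of Section \ref{pf1}.

A \emph{step} has length $2L$. Its noise consists of two blocks $(\eta^-,\eta)$ of length $L$. By \eqref{contr}, the state at the end of the step is within $e^{-L}\|X(L)\|$ of
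\[
Y(\eta)=X(L;0,\eta),
\]
which depends only on the second block.

Divide $[0,2L]$ by a uniform grid of mesh between $s^9/2$ and $s^9$. Write $[u]$ for $u$ clipped to $[0,1]$, and $t^-$ for the grid time preceding $t$. Put $\chi_0=0$ and
\[
\chi_t=\Big[\max_{0<t'\le t,\ t'\text{ in the grid}}g(X(t'))/s\Big],\qquad
\chi=\chi_{2L}\vee\big[\|X(L)\|-M_1-1\big]\vee\big[\|X(2L)\|-M_1-1\big].
\]
The \emph{reference chain} moves from $z$ as follows. It draws the noise of one step from $\pr_z$ and is killed with probability $\chi$. If it survives, it jumps to $Y(\eta)$. Survivors lie in
\[
\St=\{z:\|z\|\le M_1+3,\ g(z)\le c_0/2\}.
\]
Functions on $\St$ are extended by zero. Define
\[
\varrho(z,\eta)=\int R_{2L}(z,(\eta^-,\eta))\,\gamma(d\eta^-),\qquad \Pk\varphi(z)=\int\varrho(z,\eta)\varphi(Y(\eta))\,\gamma(d\eta).
\]
Define $\varrho^\circ$ and $\Pk^\circ$ in the same way, with the extra factor $1-\chi$ in the first integral. Thus $\Pk^\circ\le\Pk$ is the survival kernel, and $q=1-\Pk^\circ1$ is the killing probability. Let $h_l(z)$ be the probability of being killed within $l$ steps, so that $h_0=0$ and $h_{l+1}=q+\Pk^\circ h_l$.

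\begin{prop}\label{rank}
There are $J\le C\eps^{-N}$ pairs of nonnegative functions $\mathsf f_\alpha,\nu_\alpha$ such that, for all $z\in\St$ and all $\eta$,
\[
\max_\alpha\mathsf f_\alpha(z)\nu_\alpha(\eta)\le\varrho(z,\eta)\le C\sum_\alpha\mathsf f_\alpha(z)\nu_\alpha(\eta).
\]
\end{prop}

\begin{proof}
After normalization, the integrand of $\varrho$ is a measure $Q$ of type (S) on $[0,L]$, with $\Psi=\Phi_L(\cdot,\eta)$. Let $t_0=L/2$, and split $\eta^-=(\eta',\eta'')$ at $t_0$. Put $\Psi'=\Phi_{2L-t_0}(\cdot,(\eta'',\eta))$.

We apply Lemma \ref{conc}(a) three times: with $U$ the identity, with $U=\omega$, and, conditionally on $\eta''$, on $[0,t_0]$ with terminal cost $\Psi'$ and $U$ the projection onto the terminal value. The adjoint and the defect on $[0,t_0]$ are the restrictions of those on $[0,L]$. So with $Q$-probability at least $1/2$,
\[
|r|\le1,\qquad|\omega r|+\|r(t_0)\|\le C\sqrt\eps .
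\]
By Lemma \ref{manifold}, $(X(t_0),p(t_0))$ is then within $C\sqrt\eps$ of one of the points $(x_\alpha,p_\alpha)=w[(L,0,0),t_0,b](t_0)$, where $b\in\sqrt\eps\,\Z^{2N}$ and $|b|\le C$. Put $u_\alpha=\nabla\sigma(x_\alpha)-p_\alpha$. By Lemma \ref{adj}, for this $\alpha$,
\begin{equation}\label{cut}
\|X(t_0)-x_\alpha\|\le C\sqrt\eps,\qquad\|\nabla\Psi'(x_\alpha)-u_\alpha\|\le C\sqrt\eps .
\end{equation}
The first condition involves only $(z,\eta')$, and the second only $(\eta'',\eta)$. Whenever both hold,
\[
\Phi_{2L}=\big\{\Phi_{t_0}(z,\eta')+\langle u_\alpha,X(t_0)-x_\alpha\rangle\big\}+\Psi'(x_\alpha)+O(\eps).
\]
The integral of $R_{2L}$ over the set \eqref{cut} is therefore comparable, up to constant factors, to a function of $z$ times a function of $\eta$. Each of these integrals is at most $\varrho$, and their sum is at least $\varrho/2$.
\end{proof}

\subsection{Relative errors do not accumulate}
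Let $\mathfrak E$ be the class of functions $e=\Pk\psi+aq$ on $\St$, where $0\le\psi\le1$ and $a\in[0,1]$.

\begin{prop}\label{stab}
To each $x\in\St$ one can attach a list of at most $3n$ pairs $(\varphi,e)$, with $e\in\mathfrak E$ and $|\varphi|\le e$, such that the following holds. Let $\xi_0=x_0,\xi_1,\dots$ be an adapted process in $\St$ with killing. Given the past, let $K_i$ be the sub-probability law of $\xi_{i+1}$, and put $q_i=1-K_i1$. Suppose that
\begin{gather}
|K_i\varphi-\Pk^\circ\varphi(\xi_i)|\le C\delta(\Pk e+q)(\xi_i)+\theta'\quad\text{for all pairs in the list of }\xi_i,\label{A}\\
\ex\sum_{i<n}|q_i-q(\xi_i)|\le C\delta\,\ex\sum_{i<n}q(\xi_i)+C\delta\,\ex\sum_{i<n-1}\Pk q(\xi_i)+n\theta',\label{B}
\end{gather}
where the sums run over the times at which the process is alive. Then its probability of being killed within $n$ steps differs from $h_n(x_0)$ by at most $C\eps^{k+1}h_n(x_0)+n\theta'$.
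\end{prop}

\begin{proof}
Let $\mathsf M_i=h_{n-i}(\xi_i)$ while the process is alive, and $\mathsf M_i=1$ afterwards. For the reference chain this is a martingale. We show that its drift is at most $C\delta$ times its expected total variation, and that this variation is at most a polynomial times $h_n(x_0)$. In the sums below, $l=n-i-1$.

\emph{Step 1: the drift.} For $x\in\St$ put $\bar h=h_{l+1}(x)$ and
\[
V_l(x)=q(x)+\Pk|h_l-\bar h|(x),\qquad U_l(x)=q(x)+\Pk e(x),
\]
where $e=q+\Pk|h_{l-1}-\bar h|$ if $l\ge1$, and $e=\bar h(q+\Pk1)$ if $l=0$. Then $|h_l-\bar h|\le e\le2$. For $l\ge1$ we also have $V_{l-1}\le2e$ and $e\le V_{l-1}+|h_l-\bar h|$. We put $(h_l-\bar h,e)$ and $(V_{l-1}/2,e)$ in the list of $x$.

Since $(\Pk-\Pk^\circ)1\le q$, we have $U_l\le\Pk^\circ V_{l-1}+3V_l$ for $l\ge1$, and $U_0\le3V_0$. By \eqref{A}, $U_l\le2K_iV_{l-1}+6V_l+\theta'$ at $\xi_i$. Hence $\mathcal U=\ex\sum U_l(\xi_i)$ and $\mathcal V=\ex\sum V_l(\xi_i)$ satisfy
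\begin{equation}\label{UV}
\mathcal U\le8\mathcal V+n\theta'.
\end{equation}
The conditional drift of $\mathsf M$ is $q_i(1-\bar h)+K_i(h_l-\bar h)$. It would vanish if $q_i,K_i$ were replaced by $q,\Pk^\circ$. So \eqref{A} and \eqref{B} give
\begin{equation}\label{drift}
\max_{i\le n}|\ex\mathsf M_i-h_n(x_0)|\le\mathcal D:=C\delta\,\mathcal U+n\theta',\qquad\ex\sum_{i<n}q(\xi_i)\le h_n(x_0)+2\mathcal D .
\end{equation}

\emph{Step 2: a convex function.} Let $\bar\nu_\alpha$ be the image of $\nu_\alpha\gamma$ under $Y$, restricted to $\St$ and normalized. We drop any $\alpha$ for which this measure vanishes. The levels $a_\alpha(l)=\bar\nu_\alpha(h_l)\in[0,1]$ are nondecreasing in $l$. For $a\in[0,1]$ define $\phi_a$ on $[0,1]$ by
\[
\phi_a(0)=\phi_a'(0)=0,\qquad\phi_a''(u)=(\theta+|u-a|)^{-1}.
\]
Then $0\le\phi_a'\le C/\eps$ and $\partial_a\phi_a(u)=u/(\theta+a)-\phi_a'(u)\le u/(\theta+a)$. Put $\phi^l=\sum_\alpha\phi_{a_\alpha(l)}$. Summation by parts, the monotonicity of the levels and \eqref{drift} give
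\[
\sum_{i<n}\ex\big[\phi^l(\mathsf M_{i+1})-\phi^l(\mathsf M_i)\big]\le CJ\eps^{-1}(h_n(x_0)+\mathcal D).
\]
Add to the list the function $c\eps J^{-1}(\phi^l(h_l)-\phi^l(\bar h))$, with the same $e$. Let $D_l(x)$ be the expected increment of $\phi^l(\mathsf M)$ over one step of the reference chain from $x$. By \eqref{A} and \eqref{B},
\begin{equation}\label{Dsum}
\ex\sum_{i<n}D_l(\xi_i)\le CJ\eps^{-1}(h_n(x_0)+\mathcal D).
\end{equation}

\emph{Step 3: the variation.} Fix $x$ and $l$. Let $d=\min_\alpha|\bar h-a_\alpha(l)|$ and
\[
\varphi=|h_l-\bar h|\,\one\{|h_l-\bar h|\ge(d+\theta)/2\}.
\]
We have $(\phi^l)''(u)\ge(\theta+d+|u-\bar h|)^{-1}$. So $\phi^l(h_l)$ exceeds the tangent of $\phi^l$ at $\bar h$ by at least $\varphi/6$. The tangent term has mean zero under the reference chain, and hence
\[
6D_l(x)\ge\Pk^\circ\varphi(x)\ge\Pk\varphi(x)-q(x).
\]
By Jensen's inequality $\bar\nu_\alpha|h_l-\bar h|\ge d$ for every $\alpha$. This implies $\bar\nu_\alpha|h_l-\bar h|\le2\bar\nu_\alpha(\varphi)+\theta$. Proposition \ref{rank} now gives $\Pk|h_l-\bar h|\le CJ(\Pk\varphi+\theta)$, and so $V_l\le CJ(D_l+q+\theta)$. With \eqref{drift} and \eqref{Dsum},
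\[
\mathcal V\le CJ^2\eps^{-1}(h_n(x_0)+\mathcal D).
\]
Insert this into \eqref{UV} and \eqref{drift}. Since $\delta J^2/\eps\le C\eps^{k+1}$, we get $\mathcal D\le C\eps^{k+1}h_n(x_0)+n\theta'$. The killing probability of the process is $\ex\mathsf M_n$, so the proof is complete.
\end{proof}

\begin{lem}\label{true}
$|h_n(x_0)-P(\eps,T)|\le C\eps^{k+1}P(\eps,T)$.
\end{lem}

\begin{proof}
Run \eqref{ref} from $x_0$. Feed its noise $\eta$, step by step, into the jump and killing rules of the reference chain, and call the result $\xi_i$. By \eqref{contr} and induction, $\|X(2Li)-\xi_i\|\le Ce^{-L}$ while $\xi_i$ is alive. The conditional density of the next step's noise is then
\[
R_{2L}(X(2Li),\cdot)=(1+O(e^{-L}/\eps))\,R_{2L}(\xi_i,\cdot),
\]
by Lemma \ref{adj}. Hence \eqref{A} and \eqref{B} hold. On regular paths, the process is killed if $\sup_{[0,T]}g(X)\ge2s$, and survives if this supremum is less than $-2s$. Apply Proposition \ref{stab} and \eqref{lay2}.
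\end{proof}

\subsection{The changes of measure}
Since $R_t$ is a $\gamma$-martingale, for $z\in\St$ we have
\begin{equation}\label{I}
q(z)=\int\mathcal I(z,\eta^+)\,\gamma(d\eta^+)+O(\theta'),\qquad\mathcal I=\sum_t(\chi_t-\chi_{t^-})R_t .
\end{equation}
Here $\eta^+$ is the noise of a whole step and $t$ runs over the grid.

Each proposal below is a uniform mixture of tilts $\gamma_y$. Controls $p_y$ are extended by zero after their terminal time. The parameter $t$ ranges over the grid, and $\lambda$ over the rounded values of the multiplier.
\begin{itemize}
\item $\pi^{z,\eta}$ is the mixture over $\NN((L,z,\nabla\sigma-\nabla\Phi_L(\cdot,\eta)),[0,L])$.
\item $\pi^0$ is the mixture over all the nets $\NN((t,x_0,\Theta_\lambda),[0,t])$.
\item $\pi$ and $\pi^+$ are the marginals, on $[L,2L]$ and $[2L,4L]$ respectively, of the mixture over $\NN((3L,0,0),[L,2L])$ and all the nets $\NN((2L+t,0,\Theta_\lambda),[L,2L+t])$.
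\end{itemize}
The last two proposals do not depend on the starting point. For a finite measure $\mu$, a probability $\pi$ and a number $u$, write $\mu\prec u\pi$ if
\[
\mu(E)\le\big(\eps^{-C}\pi(E)+\eps^j\big)u+\theta'\qquad\text{for every measurable set }E .
\]

\begin{prop}\label{dom}
For every $j$ the nets can be chosen so that, for all $z\in\St$ and $e\in\mathfrak E$:
\begin{enumerate}
\item[(i)] $R_{2L}(z,(\eta^-,\eta))\gamma(d\eta^-)\prec\varrho(z,\eta)\,\pi^{z,\eta}$ for every $\eta$, without the term $\theta'$;
\item[(ii)] $\mathcal I(x_0,\eta^+)\gamma(d\eta^+)\prec q(x_0)\,\pi^0$;
\item[(iii)] $\varrho(z,\eta)\one_\St(Y(\eta))\,\mathcal I(Y(\eta),\eta^+)\gamma(d\eta)\gamma(d\eta^+)\prec(\Pk q+q)(z)\,\pi\otimes\pi^+$;
\item[(iv)] $\varrho(z,\eta)e(Y(\eta))\gamma(d\eta)\prec(\Pk e+q)(z)\,\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemmas \ref{conc}(b) and \ref{net}, with $\rho^2=C\Lambda$, give
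\begin{equation}\label{basic}
Q[E\cap\Omega]\le\eps^{-C}\sum_y\gamma_y(E)+\eps^j,
\end{equation}
where $y$ runs over the relevant nets. The same holds if $y$ is assembled from nets on two adjacent intervals. Since $j$ is arbitrary, summing over the grid times does no harm.

Statement (i) is \eqref{basic} in case (S). For (ii), note that a regular path with $\chi_t>\chi_{t^-}$ has $t\ge t_1$ and $0\le g(X(t))\le c_0$. Apply \eqref{basic} in case (E). The normalizing constant is at most $2q(x_0)+\theta'$, by \eqref{lay1}.

For (iii) and (iv), compare two steps of the reference chain with the solution on $[0,4L]$ that is not reset at time $2L$. If the latter is regular, the two paths differ by $Ce^{-L}$ after that time, and their weights differ by a factor at most $2$. Irregular paths contribute $\theta'$.

In (iii), the $t$th term is then supported in the set $\Omega$ of case (E) with horizon $2L+t$. By \eqref{lay1}, the normalizing constant satisfies
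\begin{equation}\label{norm}
\pr_z[g(X(2L+t))\ge-s]\le2\,\pr_z[g(X(2L+t))\ge2s]+\theta'\le C(\Pk q+q)(z)+\theta'.
\end{equation}
Use \eqref{basic} with nets on $[0,L]$ and $[L,2L+t]$. On the second interval Lemma \ref{net} allows us to replace $z$ by $0$. Under $\gamma_y$, the noise after time $L$ depends only on the part of $y$ after time $L$, and its blocks are independent. Its law is therefore at most $\eps^{-C}\pi\otimes\pi^+$. This proves (iii), and by \eqref{I} also (iv) for $e=q$.

It remains to treat $e=\Pk\psi$. Condition on the last block $\eta'$ of the second step. This gives case (S) on $[0,3L]$ with $\Psi=\Phi_L(\cdot,\eta')$. By Lemma \ref{net}, outside a set of measure $\eps^j$, the pair $(y(\zeta)|_{[0,2L]},p(2L))$ is within $C\sqrt{\eps\Lambda}$ of a vector assembled from a net on $[0,L]$ and $\NN((3L,0,0),[L,2L])$.

Now condition also on the noise in $[2L,3L]$. This gives case (S) on $[0,2L]$, with this pair as its gradient. Both parts of Lemma \ref{conc} apply, and they yield \eqref{basic} for events depending on $\eta$, with right side $\eps^{-C}\pi(E)+2\eps^j$. Integrate over $\eta'$ against $\psi(Y(\eta'))$. The total mass is at most $C(\Pk e+q)(z)+\theta'$, because paths with $Y(\eta)\notin\St$ are killed in the first step.
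\end{proof}

We use domination through a standard truncation (compare \cite{CD}). Let $\mu\prec u\pi$ have mass at most $Cu+\theta'$, and let $0\le\varphi\le d\mu/d\pi$. The set where $d\mu/d\pi>\eps^{-C-j}(u+\theta')$ has $\mu$-measure at most $C\eps^ju+\theta'$. Off this set we use the variance bound. Hence the mean $\hat\varphi$ of polynomially many independent samples satisfies
\begin{equation}\label{IS}
\ex|\hat\varphi-\pi(\varphi)|\le C\eps^ju+\theta'.
\end{equation}

\subsection{The scheme}
Write $\dot\pi=d\pi/d\gamma$, which is an explicit average of exponentials. All sample sizes below are polynomial.
\begin{enumerate}
\item Draw $\eta_1,\dots,\eta_M$ independently from $\pi$, and put $x_i=Y(\eta_i)$. The states are $x_0,x_1,\dots,x_M$.
\item For $0\le i\le M$ and $1\le i'\le M$, estimate $\varrho^\circ(x_i,\eta_{i'})$ by importance sampling from $\pi^{x_i,\eta_{i'}}$. Divide the estimate by $M\dot\pi(\eta_{i'})$ and call the result $K_{ii'}$.
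\item Estimate $q(x_i)$ from \eqref{I}, by importance sampling from $\pi^+$, or from $\pi^0$ if $i=0$. Clip the estimate to the nonnegative numbers within $\sqrt\eps$ of $1-\sum_{i'}K_{ii'}$, and then to those within $C\delta$ of it. Call the result $\hat q_i$.
\item Normalize each row $(K_{i\cdot},\hat q_i)$ to sum to one. Return the probability $\hat P$ that this finite chain, started at $x_0$, is killed within $n$ steps.
\end{enumerate}
The last step takes $O(\log n)=O(1/\eps)$ matrix multiplications, by repeated squaring. The chain enters only states that lie in $\St$, so the other rows are irrelevant.

\subsection{Proof of Theorem \ref{main}}\label{pf1}
We show that, with probability $1-O(\eps^{k+1})$, the finite chain satisfies \eqref{A} and \eqref{B}. Choose $j$ so large that $J^4\eps^{j-k-2}\le\delta$. This fixes $\pi$, $\pi^+$ and $\pi^0$.

\emph{Step 1: the mesh.} The chain is used for exponentially many steps, so we need exponentially many test functions to be integrated accurately. Proposition \ref{rank} reduces the unbounded part of this problem to polynomially many functions.

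Put $\mathsf f_0=q$, and consider the at most $2J^2$ functions
\[
\mathsf w(\eta)=\nu_\alpha(\eta)\,(\one_\St\mathsf f_{\alpha'})(Y(\eta)).
\]
For $z\in\St$ and $e\in\mathfrak E$, let $\mathsf e(\eta)=\varrho(z,\eta)e(Y(\eta))$ and $u=(\Pk e+q)(z)$. Applying Proposition \ref{rank} twice gives coefficients $c_{\mathsf w}\ge0$ with
\begin{equation}\label{two}
\max_{\mathsf w}c_{\mathsf w}\mathsf w\le\mathsf e\le C\sum_{\mathsf w}c_{\mathsf w}\mathsf w .
\end{equation}
Let $E$ be the set on which $\mathsf w>K_1\gamma(\mathsf w)\dot\pi$ for some $\mathsf w$. Then $\pi(E)\le2J^2/K_1$. By Proposition \ref{dom}(iv), a polynomial choice of $K_1$ ensures
\[
\gamma(\mathsf e\one_E)\le2\eps^ju+\theta'\qquad\text{for all }z\text{ and }e .
\]
By Markov's inequality, with probability $1-\eps^{k+1}$ the sample mean of $\mathsf w\one_E/\dot\pi$ is at most $2J^2\eps^{-k-1}\gamma(\mathsf w\one_E)$ for every $\mathsf w$. By \eqref{two}, the sample mean of $\mathsf e\one_E/\dot\pi$ is then at most $C\delta u+\theta'$, simultaneously for all $z$ and $e$.

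Off $E$, \eqref{two} gives $\mathsf e/\dot\pi\le CJ^2K_1u$. Take $M=\lceil(J^2K_1/\delta\eps)^2\rceil$. Condition on $\eta_i$, and apply Hoeffding's inequality to the other samples. The term $i'=i$ contributes at most $\delta u$. For any one pair $(\varphi,e)$ in the list of $x_i$, the contribution from outside $E$ has error at most $C\delta u$, except with probability $2e^{-c/\eps^2}$. There are only $e^{O(1/\eps)}$ pairs in total. Hence, for all $x_i\in\St$ and all listed pairs,
\begin{equation}\label{mesh}
\begin{gathered}
\Big|\frac1M\sum_{i'}\frac{\varrho^\circ(x_i,\eta_{i'})\varphi(x_{i'})}{\dot\pi(\eta_{i'})}-\Pk^\circ\varphi(x_i)\Big|\le C\delta u+\theta',\\
\frac1M\sum_{i'}\frac{\varrho(x_i,\eta_{i'})e(x_{i'})}{\dot\pi(\eta_{i'})}\le Cu+\theta'.
\end{gathered}
\end{equation}
We also include the pair $(1,q+\Pk1)$ in every list.

\emph{Step 2: the entries.} With $M$ now fixed, use Proposition \ref{dom}(i) and \eqref{IS} with a larger exponent $j$. With probability $1-\eps^{k+1}$, every estimate of $\varrho^\circ(x_i,\eta_{i'})$ with $x_i\in\St$ has error at most $\delta\varrho(x_i,\eta_{i'})$. Together with \eqref{mesh}, this gives \eqref{A} for the matrix $K$.

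In particular, $1-\sum_{i'}K_{ii'}$ is within $C\delta$ of $q(x_i)$. So clipping does not increase the error of $\hat q_i$. Normalization multiplies each row by $1+O(\delta)$, which preserves \eqref{A}.

\emph{Step 3: the killing probabilities.} By Proposition \ref{dom}(ii) and \eqref{IS}, with probability $1-\eps^{k+1}$,
\[
|\hat q_0-q(x_0)|\le\delta q(x_0)+\theta'.
\]
Let $\operatorname{err}(x)$ be the mean absolute error of the unclipped estimate of $q(x)$ based on $\pi^+$. Apply the truncation leading to \eqref{IS} to the measure in Proposition \ref{dom}(iii). This gives
\begin{equation}\label{err}
\Pk\operatorname{err}(z)\le C\eps^j(\Pk q+q)(z)+\theta'\qquad\text{for all }z\in\St .
\end{equation}
The truncation level may depend on $z$, because it is used only in the analysis.

For each $\alpha$, apply Markov's inequality to the sample mean of $\nu_\alpha(\eta_{i'})\one_\St(x_{i'})|\hat q_{i'}-q(x_{i'})|/\dot\pi(\eta_{i'})$, using the unclipped estimates as an upper bound. Then use Proposition \ref{rank}. With probability $1-\eps^{k+1}$, for all $x_i\in\St$,
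\[
\sum_{i'}K_{ii'}|\hat q_{i'}-q(x_{i'})|\le CJ^2\eps^{-k-1}\,\Pk\operatorname{err}(x_i)\le C\delta(\Pk q+q)(x_i)+\theta'.
\]
This proves \eqref{B}. Proposition \ref{stab} and Lemma \ref{true} now give $|\hat P-P(\eps,T)|\le C\eps^{k+1}P(\eps,T)$.

\emph{Step 4: discretization.} The scheme uses polynomially many solutions of \eqref{ref} with shifted noise, on intervals of length $O(\Lambda)$. The drift $B$ is globally Lipschitz. The exponential Euler--Galerkin method (see \cite{JK}), with resolution $\mathsf n$ in space and time, therefore has mean-square error at most $\eps^{-C}\mathsf n^{-c}$, uniformly in time. Here the Gronwall factor $e^{C\Lambda}$ is polynomial. For any $j'$ we can thus compute all paths within $\eps^{j'}$, with probability $1-\eps^{k+1}$, at polynomial cost.

The functions $\chi_t$, $\chi$ and the logarithms of all likelihood ratios are Lipschitz in the paths, with polynomial constants. An estimate of $\varrho^\circ$ therefore changes by at most $\eps^{j'-C}$ times the corresponding estimate of $\varrho$. Since $\chi_t=\chi_{t^-}$ unless $g(X(t))>0$, the integrand $\mathcal I$ changes by at most
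\[
\eps^{j'-C}\sum_tR_t\one\{g(X(t))\ge-s/2\}.
\]
By \eqref{norm}, the mean of this bound satisfies \eqref{err} when $j'$ is large. At $x_0$ we use \eqref{lay1} in the same way. Steps 2 and 3 are unaffected.

The pieces of the nets are needed only to accuracy $\sqrt\eps$. They are obtained from $O(\Lambda)$ iterations of the contraction in Lemma \ref{manifold}. Each iteration solves linear equations and evaluates $B$, $\Gamma$ and $\Theta$. By parabolic smoothing the iterates have polynomially bounded norms in $H^{1/4}(0,\ell)$, so polynomial resolution suffices here too. The sequences \eqref{seq} can be enumerated term by term in polynomial time.

\emph{Step 5: other horizons.} If $1\le T<2K\Lambda$, take $L=T/2$ and return the unclipped estimate of $q(x_0)$. Proposition \ref{dom}(ii), \eqref{IS} and \eqref{lay2} apply without change. If $T>T_{\max}$, return $1$, which is accurate by Lemma \ref{loc}. The proof is complete. \qed

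\section{The Case of a Double-Well Potential}\label{S5}
Hypothesis \ref{H2} holds for every scalar polynomial of odd degree with negative leading coefficient. In particular it covers the stochastic Allen--Cahn equation
\[
\partial_tX=\partial_\xi^2X+X-X^3+\sqrt\eps\,\dot W .
\]
Suppose that it has two stable equilibria $x_\pm$, and let $x_0=x_-$. The choice $g(x)=\|x-x_-\|^2-\rho^2$ gives the exit problem of \cite{GSS}, now for a ball of any fixed radius. The choice $g(x)=\rho^2-\|x-x_+\|^2$, with $\rho<\|x_+-x_-\|$, gives the probability of a transition between the two phases by time $T$.

With Neumann conditions, the pre-asymptotic analysis of \cite{GSS} requires $\ell<\pi/2$. Theorem \ref{main} holds for every $\ell$. This includes the bifurcation values, where the saddle is degenerate, and long periodic domains, where saddles form a continuum.

Hypothesis \ref{H2} also holds for every $C^2$ vector field on $\R^m$ that equals $-u$ outside a ball. The theorem therefore applies to systems with arbitrary bounded kinetics, including oscillatory and chaotic ones.

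\section{Conclusions and Future Work}\label{S6}
We have shown that exit probabilities of one-dimensional SRDEs can be computed in polynomial time in the large deviation regime, on every time scale and with no information about the dynamics. The result is a complexity bound, and we have not implemented the scheme. Its exponent grows with $N$, hence with $\ell$ and the size of the nonlinearity, and we have not tried to optimize it. The estimator is accurate with high probability but is not unbiased.

Two extensions remain open. The first is the mean exit time, which can depend on very small survival probabilities that our scheme does not control in relative terms. The second is higher spatial dimension. There the gap condition in \eqref{gap} may fail, and white noise requires renormalization.

\appendix
\section{}\label{App}
\subsection{Proof of Lemma \ref{loc}}
Let $Z=\sqrt\eps\int_{t'}^te^{-(t-s)A}dW$. The difference $V=X-Z$ solves $\partial_tV=\mathcal AV+f(V+Z)+Z$. By Hypothesis \ref{H2} and the maximum principle,
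\begin{equation}\label{maxp}
\|X(t)\|_\infty\le Ce^{-c(t-t')}\|X(t')\|_\infty+C_R'\qquad\text{as long as }\|Z\|_\infty\le R .
\end{equation}
Fix a finite combination $\bar x$ of eigenfunctions with $g(\bar x)>0$. For $\|z\|_\infty\le C_1'+1+\|x_0\|_\infty$, the path $(1-t)e^{-tA}z+t\bar x$ on $[0,1]$ solves the noiseless equation with a control that is bounded in $H$, uniformly in $z$. The Cameron--Martin formula shows that exit by time $1$ from such $z$ has probability at least $e^{-C_*/\eps}$. Put $C_0=C_*+1$. This gives the first bound.

The third bound follows from \eqref{maxp} with $t'=0$, Borell's inequality and a union bound over unit time intervals. From any state with $\|z\|_\infty\le M_0$, \eqref{maxp} with $R=1$ brings the solution into the ball above within a fixed time, with probability at least $1/2$. Hence $\pr[\tau>T_{\max}]\le e^{-3C_0/\eps}+\exp(-ce^{1/\eps})$, which gives the second bound. \qed

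\subsection{Proof of Lemma \ref{layer}}
Let $h(t)$ be the average of $\Pi_{n'}\nabla g(X)$ over $[t-t_2,t]$, projected pointwise in time onto a large ball before averaging, and multiplied by a Lipschitz cutoff. The cutoff rises from $0$ to $1$ during the time $t_2$ before $I$. If $I$ starts before $t_2$, it rises during $[0,t_2]$, and we put $X=x_0$ at negative times.

By compactness we can fix $n'$ large and $t_2<t_1$ small so that $\langle\nabla g(X(t)),h(t)\rangle\ge c_0^2/2$ on regular paths, whenever $t\in I$ and $|g(X(t))|\le c_0$. Put $\tilde X=X+C'sh$ with $C'$ large. On regular paths, $\sup_Ig(X)\ge-s$ implies $\sup_Ig(\tilde X)\ge s$.

Up to the end of $I$, the process $\tilde X$ solves \eqref{ref} with an additional adapted drift. This drift is bounded by $Cs$ and is supported in an interval of length at most $2$. The Girsanov density that removes it is at least $e^{-Cs/\eps}$, outside an event of probability $\theta$. This proves \eqref{lay1}.

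For \eqref{lay2}, let $I_i=[i,(i+1)\wedge T]$. On the event in question, some $I_i$ has $-s\le\sup_{I_i}g(X)<s$, and $g(X)<s$ up to time $(i-1)^+$. Apply \eqref{lay1} at that time. Up to $T\theta'$, the probability is at most
\[
(Cs/\eps)\sum_i\pr\big[\sup\nolimits_{[0,(i-1)^+]}g(X)<s\le\sup\nolimits_{I_i}g(X)\big]\le(3Cs/\eps)P(\eps,T).\qquad\qed
\]

\subsection{Proof of Lemma \ref{adj}}
By \eqref{contr}, the propagator of $-A+B'(X)^*$ has norm at most $e^{-t}$ on $H$. So $p$ is bounded in $H$, and hence so is the right side of \eqref{adjeq}. Duhamel's formula and the smoothing of $e^{-tA}$ then bound $p$ in $L^\infty$.

Replace $\zeta$ by $\zeta+h$, and let $d$ be the change in $V$. By \eqref{contr}, $\sup_t\|d\|^2+\int_0^T\|d\|^2dt\le C|h|^2$. The change in $X$ is $d+h$. Since $p$ is bounded in $L^\infty$,
\[
\langle p,B(X+d+h)-B(X)-B'(X)(d+h)\rangle=O(\|d+h\|^2).
\]
Integration by parts now gives
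\[
\langle p(T),d(T)\rangle=\int_0^T\big(\langle y(t),h(t)\rangle+\langle\nabla G(X),d+h\rangle\big)dt+O(|h|^2).
\]
On the other hand, the change in $\mathcal J$ is
\[
\int_0^T\langle\nabla G(X),d+h\rangle dt-\langle p(T),d(T)+h_T\rangle+O(|h|^2).
\]
These two identities give \eqref{taylor}. The same computation for a change of $z$ gives $\nabla_z\mathcal J=\nabla\sigma(z)-p(0)$.

Finally take $\Psi=0$ and $\lambda=0$. The gradient of $\Phi_t(\cdot,\eta)$ is bounded in $L^\infty$ by the above. For two initial points, the difference of the adjoints solves a linear equation with the same propagator. Its forcing at time $t'$ is at most $Ce^{-t'}\|z-z'\|$, by \eqref{contr} and the $L^\infty$ bound on $p$, and its terminal value is at most $C\|z-z'\|$. This gives the Lipschitz bound, uniformly in $t$ and $\eta$. \qed

\end{document}
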